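\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\s{\sigma_3}
\def\P{P_{\sigma_3}}
\def\R{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\p{\mathfrak{p}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\K{\mathcal{K}}
\def\G{\mathcal{G}}
\def\wt{\widetilde}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\res}{Res}

\begin{document}

\title{On the squared solutions of the multi-component nonlinear
Schr\"odinger equation without boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The defocusing multi-component nonlinear Schr\"odinger equations on the
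symmetric spaces {\bf A.III}, {\bf BD.I}, {\bf C.I} and {\bf D.III} have a
self-adjoint Zakharov--Shabat operator $L$ as Lax operator. We prove that its
squared solutions are complete for every locally integrable potential, with no
condition at infinity and for every spectral type. The completeness relation is
a single integral over the spectral measure of $L$. It gives a Parseval
identity for the symplectic form, and the expansion is equiconvergent almost
everywhere with the Fourier integral. The customary relation, built from the
jump of the analytic squared solutions, also holds for all these potentials, as
a distribution of order at most one. We give necessary and sufficient
conditions for this distribution to be a measure or a function. They replace
the assumption, made by Atanasov and Gerdjikov for constant boundary
conditions, that the end points of the spectrum do not contribute.
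\end{abstract}

\section{Introduction}

Zakharov and Shabat \cite{ZSh} solved the defocusing nonlinear Schr\"odinger
equation (NLS)
\begin{equation}
iq_t+q_{xx}-2(|q|^2-m^2)q=0
\end{equation}
with constant boundary conditions (c.b.c.) $|q|\to m$ by the inverse scattering
method. Its multi-component versions (MNLS)
\begin{equation}\label{MNLS}
i{\bf q}_t+{\bf q}_{xx}-2{\bf q}{\bf q}^\dagger{\bf q}+2m^2{\bf q}=0,
\end{equation}
where ${\bf q}$ is an $n\times r$ matrix, are attached to Hermitian symmetric
spaces \cite{FK}. Their Lax operator is
\begin{equation}\label{L}
L\psi=\Big(i\frac{d}{dx}+Q(x)-\lambda\s\Big)\psi=0,\qquad
Q=\begin{pmatrix}0&{\bf q}\\-{\bf q}^\dagger&0\end{pmatrix},\qquad
\s=\begin{pmatrix}1_n&0\\0&-1_r\end{pmatrix}.
\end{equation}
The symmetric space is fixed by a complex Lie algebra $\g\subset gl(n+r)$ that
contains $\s$ and is closed under $\dagger$. Our results hold for every such
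$\g$. This covers the four classical series:
\begin{itemize}
\item {\bf A.III}: $\g=gl(n+r)$, which includes the vector NLS;
\item {\bf C.I} and {\bf D.III}: $\g=sp(2r)$ and $so(2r)$ in the typical
representation;
\item {\bf BD.I}: $\g=so(p+2)$ in the spinor representation.
\end{itemize}
Let $\pi_+$, $\pi_0$, $\pi_-$ be the projections onto the upper right block,
the block-diagonal part and the lower left block. They preserve $\g$. Put
$\P=\pi_++\pi_-$, $\p=\P\g$ and $\langle X,Y\rangle=\tr XY$. Unless we say
otherwise, our only hypothesis is
\begin{equation}\label{hyp}
Q\in L^1_\loc(\R,\p),\qquad Q^\dagger=-Q.
\end{equation}

The inverse scattering method can be read as a Fourier transform in which
squared solutions of $L$ replace the exponentials \cite{AKNS}. This requires a
completeness relation. For decaying potentials it was found by Kaup
\cite{Kaup}, proved by Gerdjikov and Khristov \cite{GKh}, and extended to
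simple Lie algebras in \cite{G86}. For products of solutions in the periodic
scalar problem see \cite{GK}. The scalar c.b.c.\ case was studied by Konotop
and Vekslerchik \cite{KV}. Ossi, Prinari and Yang \cite{OPY} recently revisited
it and took the poles at the branch points into account.

For the MNLS with c.b.c., Atanasov and Gerdjikov \cite{AG} derived a
completeness relation on {\bf C.I} and {\bf D.III} under three assumptions: the
limits $Q_\pm$ satisfy $Q_\pm^2=-m^2$; there are finitely many simple
eigenvalues; and the end points $\pm m$ of the continuous spectrum give no
contribution. Gerdjikov and Ivanov \cite{GI} treat $sp(4)$ with the same type
of limits.

These works rest on Jost or Floquet solutions, and so on a known spectrum. For
general potentials, McKean \cite{McK} based a study of the KdV equation on the
spectral matrix, and Vaninsky \cite{Van} computed the Poisson brackets of the
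scalar Weyl functions. We know of no expansion theorem for the squared
solutions of \eqref{L} in that generality.

Here we remove the three assumptions of \cite{AG}, and the boundary conditions
themselves. Thus $Q$ may be anisotropic, step-like, slowly converging, almost
periodic, random or unbounded, and the spectrum may be singular continuous or
dense pure point. The main observation is that the skew-symmetrized product of
squared solutions is \emph{linear} in the Weyl matrix of $L$, so its jump is a
measure. For decaying scalar potentials a skew-symmetrized relation is known as
the symplectic basis \cite{GKh}.

Section 2 constructs the analytic solutions and the spectral measure. Section 3
introduces the squared solutions. Section 4 proves the completeness relation
(Theorem 1). Section 5 determines when it can be given the form used in
\cite{AG} (Theorem 2). Section 6 treats the recursion operators and the
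evolution.

\section{Solutions of the Lax operator $L$}

Let $U(x,\lambda)$ be the solution of \eqref{L} with $U(0,\lambda)=1$. It is
entire in $\lambda$, and $\Ad U:X\mapsto UXU^{-1}$ preserves $\g$. Put
$U(x,y)=U(x)U(y)^{-1}$, $\xi=\re\lambda$ and $\eta=|\im\lambda|$. Matrices
carry the operator norm.

Fix an interval $I=[-a,a]$. Let $\nu=1+|Q|$ on $[-a-1,a+1]$ and $\nu=0$
elsewhere, and put
\[
\kappa=\int\nu\,dx,\qquad e_\eta(x)=e^{-\eta|x|},\qquad \zeta_\eta=e_\eta*\nu .
\]
Constants $C$ may depend on $I$ and $Q$, but not on $\lambda$.

Write $U=e^{-i\lambda\s x}Y$. Then $Y_x=iQ_\lambda Y$ with
$Q_\lambda=e^{2i\lambda\s x}Q$. For bounded $\eta$, Gronwall's inequality
bounds $Y^{\pm1}$ on $I$, and $\int_0^xQ_\lambda\to0$ as $\xi\to\pm\infty$ by
the Riemann--Lebesgue lemma. One integration by parts gives
\begin{equation}\label{Y}
Y(x,\lambda)\to1\quad(\xi\to\pm\infty),\quad\text{uniformly for bounded $x$ and
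$\eta$.}
\end{equation}

Weyl solutions will replace the Jost solutions. Their existence is classical
\cite{CG,FKRS}. We repeat the argument because we need estimates and the
reduction to $\g$.

\begin{lemma}\label{weyl}
Let $\im\lambda>0$, and let $V_\pm$ be the space of solutions that are square
integrable near $\pm\infty$. Their values at $x$ form graphs $\{(f_+v,v)\}$
and $\{(u,f_-u)\}$, with $v\in\mathbb{C}^r$, $u\in\mathbb{C}^n$. The matrix
$Z(x,\lambda)=\left(\begin{smallmatrix}0&f_+\\f_-&0\end{smallmatrix}\right)$
is holomorphic in $\lambda$, lies in $\p$, and satisfies
\begin{equation}\label{ric}
Z_x=i(Q-ZQZ-2\lambda\s Z).
\end{equation}
For $x\in I$,
\begin{equation}\label{Zest}
1-|Z|^2\ge e^{-2\kappa}(1-e^{-2\eta}),\qquad |Z|\le2\zeta_\eta(x).
\end{equation}
For fixed $\eta$, $Z\to0$ uniformly on $I$ as $\xi\to\pm\infty$.
\end{lemma}

\begin{proof}
We treat $f_+$; the case of $f_-$ is symmetric. Every solution obeys
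$(\psi^\dagger\s\psi)_x=2\eta|\psi|^2$. Consider the solutions whose upper
block vanishes at $x=b>0$. For $x\le b$ they have $\psi^\dagger\s\psi<0$, so
they form the graph of a contraction $f^b(x,\lambda)$, holomorphic in
$\lambda$. It solves the upper right block of \eqref{ric}. For
$X\in\pi_+\g$ we have $XQX=-\frac12[X,[X,\pi_-Q]]\in\pi_+\g$. Hence this
equation preserves $\pi_+\g$, and $f^b$, placed in the upper right block, lies
in $\pi_+\g$.

These solutions satisfy $2\eta\int_0^b|\psi|^2\le|\psi(0)|^2$. By Montel's
theorem a subsequence $b\to\infty$ gives an $r$-dimensional subspace of $V_+$,
holomorphic in $\lambda$. For any $\psi\in V_+$ the function
$\psi^\dagger\s\psi$ is monotone and integrable near $+\infty$. Therefore
\[
-\psi^\dagger\s\psi(x)=2\eta\int_x^\infty|\psi|^2dt .
\]
So $\s$ is negative definite on $V_+$. Hence $\dim V_+=r$, and $V_+$ is the
graph of $f_+=\lim f^b$.

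Inserting $|\psi(x+t)|\ge e^{-\eta t-\kappa}|\psi(x)|$, $0\le t\le1$, in the
last identity gives the first bound in \eqref{Zest}. Equation \eqref{ric} gives
\[
f_+(x)=e^{2i\lambda}f_+(x+1)-i\int_x^{x+1}e^{2i\lambda(t-x)}
({\bf q}+f_+{\bf q}^\dagger f_+)\,dt .
\]
Since $|f_+|<1$ and $e^{-2\eta}\le\int_0^1e^{-2\eta t}dt$, the second bound
follows. Finally, $U(x,x+\ell)=e^{i\lambda\s\ell}+o(1)$ by \eqref{Y}. This
matrix maps the graph at $x+\ell$ to the graph at $x$. Hence
$\limsup_{|\xi|\to\infty}\sup_I|f_+|\le e^{-2\eta\ell}$ for every $\ell>0$.
\end{proof}

In the lower half-plane put $Z(x,\bar\lambda)=Z(x,\lambda)^\dagger$. This again
solves \eqref{ric}. It describes $V_\pm(\bar\lambda)$, because these spaces are
the $\s$-orthogonal complements of $V_\pm(\lambda)$. Equation \eqref{ric} gives
the factorization
\begin{equation}\label{fact}
U(x,y)=(1+Z(x))\,e^{-i\lambda\s(x-y)}\,w(x,y)\,(1+Z(y))^{-1},
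\end{equation}
where $w$ is the block-diagonal solution of $w_x=iQZw$, $w(y,y)=1$. The
\emph{Weyl matrix} is
\begin{equation}
W(x,\lambda)=\pm(1+Z)\s(1+Z)^{-1}=\pm(1+Z)(1-Z)^{-1}\s,\qquad\pm\im\lambda>0 .
\end{equation}
It equals $+1$ on $V_-$ and $-1$ on $V_+$. We write $W=W(0,\lambda)$, so that
$W(x)=U(x)WU(x)^{-1}$. It lies in $\g$, because
$\pm W=\s+2\sum_{k\ge1}Z^k\s$ and $Z^{k+1}\s=\frac12[Z,Z^k\s]$. By
\eqref{Zest},
\begin{equation}\label{West}
|W(\lambda)|\le C(1+\eta^{-1}).
\end{equation}

The function $h=W\s$ has positive Hermitian part $\re h$ for $\im\lambda>0$,
and $h(\bar\lambda)=-h(\lambda)^\dagger$. The Herglotz representation gives a
nonnegative matrix measure $\rho$ such that
\begin{equation}\label{herg}
W(\lambda)=\text{const}-2i\int\Big(\frac1{t-\lambda}-\frac t{1+t^2}\Big)d\mu(t),
\qquad \mu=\rho\,\s .
\end{equation}
Here $\rho$ is the usual spectral matrix measure of the operator
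$\s(i\frac d{dx}+Q)$, whose resolvent has the kernel
$\frac i2U(x)(W-\sgn(x-y))U(y)^{-1}\s$. Put $|\mu|=\tr\rho$. Taking
$\lambda=k+i$ in \eqref{West} and \eqref{herg} gives
\begin{equation}\label{tb}
|\mu|([k,k+1])\le C\qquad\text{for all }k\in\R .
\end{equation}

Let $H$ be holomorphic off $\R$, with $|H|\le C\eta^{-2}$ for $0<\eta\le2$. Its
jump $\Delta H=H(\lambda+i0)-H(\lambda-i0)$ exists as a tempered distribution.
We use the following standard facts \cite[\S3.1]{Hor}. The jump commutes with
multiplication by entire functions. It is continuous under locally uniform
convergence with a uniform bound of the above form. The function $H$ continues
holomorphically across any interval on which $\Delta H=0$. If $\varphi$ is
holomorphic and exponentially decaying in the strip $\eta\le2$, then
\begin{equation}\label{cont}
(\Delta H,\varphi)=\oint\varphi H\,d\lambda:=
\Big(\int_{\R+i}-\int_{\R-i}\Big)\varphi H\,d\lambda .
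\end{equation}
By Stieltjes inversion $\mu=\Delta W/4\pi$, so $\mu$ takes values in $\g$. For
$Q=0$ we have $d\mu=\s\,d\lambda/2\pi$.

\section{Wronskian relations}

For a compactly supported function $F$ with values in $\p$, define the entire
function
\begin{equation}\label{tr}
\wt F(\lambda)=\int U(y,\lambda)^{-1}F(y)\,U(y,\lambda)\,dy\in\g .
\end{equation}
Let $\{X_a\}$ and $\{X^a\}$ be dual bases of $\g$. The components
$\langle X_a,\wt F\rangle$ are the integrals of $F$ against the \emph{squared
solutions} $\mathbf e_a(x,\lambda)=\P\,UX_aU^{-1}$. As in \cite{AG}, the
skew-scalar product is
\[
[\![G,F]\!]=\frac12\int\langle G,[\s,F]\rangle\,dx=\int\langle G,\s F\rangle\,dx .
\]

\begin{lemma}\label{bessel}
Let $F$ be supported in $I$. If $F\in L^1$, then $\wt F$ and $d\wt F/d\lambda$
tend to zero as $\lambda\to\pm\infty$. If $F\in L^2$, then
\begin{equation}\label{bes}
\int|\wt F|^2d|\mu|\le C\sum_{k\in\mathbb Z}\max_{[k,k+1]}|\wt F|^2
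\le C\|F\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\wt F=\int\Ad Y^{-1}F_\lambda\,dy$ with
$F_\lambda=e^{2i\lambda\s y}F$. The first claim follows from \eqref{Y}, the
Riemann--Lebesgue lemma and Cauchy's estimate. Integration by parts gives
\[
\int_0^a\Ad Y^{-1}F_\lambda\,dy=\int_0^aF_\lambda\,dy
-i\int_0^a\Ad Y(t)^{-1}\Big[Q_\lambda(t),\int_t^aF_\lambda\,dy\Big]dt,
\]
and similarly on $[-a,0]$. Plancherel's theorem and Minkowski's inequality give
$\|\wt F\|_{L^2(\R)}\le C\|F\|_2$. Since $\wt F$ has exponential type at most
$2a$, its derivative obeys the same bound by Bernstein's inequality. This
proves the second inequality in \eqref{bes}. The first is \eqref{tb}.
\end{proof}

Let $p_\pm(x)=\frac12(1\mp W(x))$ be the projections onto $V_\pm$. The entire
kernel $\K(x,y,\lambda)=\Ad U(x,y)$ splits as $\K=\A+\B+\C$, where
\begin{gather*}
\A X=p_-(x)(\K X)p_+(x),\qquad \B X=p_+(x)(\K X)p_-(x),\\
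\C X=p_-(x)(\K X)p_-(x)+p_+(x)(\K X)p_+(x).
\end{gather*}
These are the components of $\K X$ in the eigenspaces $2,-2,0$ of $\ad W(x)$.
Choose dual bases of the eigenspaces $2$ and $-2$ of $\ad W$ in $\g$, and call
the corresponding squared solutions $\Phi^\pm_\alpha$ and $\Psi^\pm_\alpha$,
for $\pm\im\lambda>0$. With the convention
$(X\otimes X')F=X\langle X',F\rangle$,
\begin{equation}
\P\A\P=\sum_\alpha\Phi^\pm_\alpha(x,\lambda)\otimes\Psi^\pm_\alpha(y,\lambda),
\qquad
\P\B\P=\sum_\alpha\Psi^\pm_\alpha(x,\lambda)\otimes\Phi^\pm_\alpha(y,\lambda).
\end{equation}
For c.b.c.\ these are the sums used in \cite{AG}, with the fundamental analytic
solutions normalized to lie in the group of $\g$.

The kernel $\A$ is quadratic in $W$, but the difference is linear:
\begin{equation}\label{lin}
(\A-\B)X=\tfrac12[W(x),\K X].
\end{equation}
As Green function we take $\G=\theta(y-x)\A-\theta(x-y)\B$, where $\theta$ is
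the step function. Then
\begin{equation}\label{green}
\A=\G+\theta(x-y)(\K-\C),\qquad
\tfrac12(\A-\B)=\G+\tfrac12\sgn(x-y)(\K-\C).
\end{equation}
For any such kernel we abbreviate
$\G F(x,\lambda)=\P\int\G(x,y,\lambda)F(y)\,dy$.

The transform \eqref{tr} is the differential of the spectral map. Let
$\delta Q$ be supported in $[0,a]$. The Wronskian identity
$(U^{-1}\delta U)_x=iU^{-1}\delta Q\,U$ gives
$U^{-1}\delta U(a)=i\wt{\delta Q}$. So at $x=0$ the space $V_-$ stays fixed,
while $V_+$ is moved by $1-i\wt{\delta Q}$. Hence
\begin{equation}\label{dW}
\delta W=2i\,p_-(0)\,\wt{\delta Q}\,p_+(0).
\end{equation}

\section{Completeness relation}

Our main result is that $F$ is recovered from $\wt F$ by the integrals
\begin{equation}
S_RF(x)=\s\P\int_{[-R,R]}U(x,\lambda)\,\big[d\mu(\lambda),\wt F(\lambda)\big]\,
U(x,\lambda)^{-1}.
\end{equation}
For $Q=0$ these are the partial Fourier integrals
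$S^0_RF=\frac{\sin2Rx}{\pi x}*F$.

\begin{theorem}\label{main}
Let $Q$ satisfy \eqref{hyp}, and let $F,G$ be $\p$-valued and supported in $I$.
Let $1<s<\infty$ and $1/s+1/s'=1$.

{\rm(a)} If $F,G\in L^2$, then
\begin{equation}\label{pars}
[\![G,F]\!]=\int_\R\big\langle d\mu(\lambda),
[\wt F(\lambda),\wt G(\lambda)]\big\rangle ,
\end{equation}
and the integral converges absolutely. Moreover $S_RF\to F$ in $L^2_\loc$, and
\[
C^{-1}\|F\|_2^2\le\int|\wt F|^2d|\mu|\le C\|F\|_2^2 .
\]

{\rm(b)} If $F\in L^s$, then $S_RF-S_R^0F\to0$ in $L^1_\loc$ and at every point
$x$ where $\int_{x-1}^{x+1}|Q(t)|\,|x-t|^{-1/s}dt<\infty$. In particular
$S_RF\to F$ almost everywhere.

{\rm(c)} If $F\in L^s$ and $Q\in L^{s'}_\loc$, then $S_RF-S^0_RF\to0$ locally
uniformly.
\end{theorem}

Written for kernels, the theorem is the completeness relation
\begin{equation}\label{CR}
\delta(x-y)\,\Pi_{\s}=\sum_{a,b}\int_\R
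\mathbf e_a(x,\lambda)\otimes\mathbf e_b(y,\lambda)\,
\big\langle d\mu(\lambda),[X^b,X^a]\big\rangle ,
\end{equation}
where $\Pi_{\s}=\sum_\alpha(E_\alpha\otimes E_{-\alpha}-E_{-\alpha}\otimes
E_\alpha)$ and $E_{\pm\alpha}$ are dual bases of $\pi_\pm\g$. It has no separate
terms for eigenvalues or end points. Conditions like the one in (c) are known
from the equiconvergence theory of Dirac eigenfunction expansions on an
interval \cite{DM,Sad}.

The proof uses contour integration, as in \cite{GKh,AG}. We cannot close a
contour across the real axis, where the spectrum is unknown. Instead we insert
a Fermi function and sum over its poles, as in the Matsubara method of
statistical physics.

\begin{proof}
Since $I$ can be enlarged, it suffices to consider $x\in I$.

\emph{Step 1: the cutoff.} Put
\[
\gamma_R(\lambda)=\frac1{1+e^{\lambda-R}}-\frac1{1+e^{\lambda+R}} .
\]
This function is $2\pi i$-periodic and decays exponentially as
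$\xi\to\pm\infty$. Its poles are $\pm R+i\pi(2k+1)$, with residues $\mp1$. On
$\R$ it differs from the indicator of $[-R,R]$ by at most
$2e^{-||\lambda|-R|}$. Let $S^\gamma_R$ be $S_R$ with the indicator replaced by
$\gamma_R$. By \eqref{tb} and Lemma \ref{bessel},
\begin{equation}\label{cut}
\sup_I|S_RF-S^\gamma_RF|\le C\int e^{-||\lambda|-R|}\,|\wt F|\,d|\mu|\to0 .
\end{equation}
The same holds for $Q=0$. So it is enough to compare the operators
$S^\gamma_R$ for $Q$ and for $0$.

\emph{Step 2: the contour integral.} By \eqref{cont} and \eqref{lin},
\[
\s S^\gamma_RF=\frac1{2\pi}\oint\gamma_R\,(\A-\B)F\,d\lambda .
\]
Insert \eqref{green}. The term with $\K$ is entire and bounded in the strip, so
it contributes nothing. For $Q=0$ we have $\C\P=0$. Let $\G^0$ be the Green
function for $Q=0$. The difference to be estimated is then
\begin{equation}\label{E}
\frac1\pi\oint\gamma_R\,E(x,\lambda)\,d\lambda,\qquad
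E=(\G-\G^0-\vartheta\,\C)F,
\end{equation}
with $\vartheta=\frac12\sgn(x-y)$. Below we use only that $|\vartheta|\le1$.

\emph{Step 3: the estimate of $E$.} Let $\im\lambda\ge1$; in the lower
half-plane the roles of $\pi_\pm$ are exchanged. By \eqref{fact},
\[
\A=e^{-2i\lambda(x-y)}B_+,\qquad\B=e^{2i\lambda(x-y)}B_-,\qquad\C=B_0,
\]
where $B_j=\Ad(1+Z(x))\,\Ad w\;\pi_j\Ad(1+Z(y))^{-1}$. By \eqref{Zest} all
factors of $B_j$ are bounded for $x,y\in I$. Put $z=|Z|$ and
$\omega=|\int_y^x\nu z\,dt|$. Then $|w^{\pm1}-1|\le C\omega$, and
\begin{equation}\label{Bj}
|B_\pm-\pi_\pm|\le C\big(z(x)+z(y)+\omega\big),\qquad
|\P B_0\P|\le C\,z(x)\,z(y).
\end{equation}
The second bound holds because $\pi_0\P=\P\pi_0=0$, so each outer factor of
$B_0$ must contribute a $Z$.

The exponentials that occur in $\G$ have modulus $e_\eta(x-y)^2$. The triangle
inequality and $z<1$ give
\[
e_\eta(x-y)\,\zeta_\eta(y)\le\zeta_\eta(x),\qquad
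e_\eta(x-y)\,\omega\le\zeta_\eta(x).
\]
Together with $z\le2\zeta_\eta$ this yields
\begin{equation}\label{key}
|E(x,\lambda)|\le C\zeta_\eta(x)\Big((e_\eta*|F|)(x)+\int\zeta_\eta|F|\,dy\Big)
\le C\,\eta^{-1/s'}\zeta_\eta(x)\,\|F\|_s .
\end{equation}
The last step uses H\"older's inequality, $\|e_\eta\|_{s'}=C\eta^{-1/s'}$ and
$\|\zeta_\eta\|_{s'}\le\kappa\|e_\eta\|_{s'}$. Also, for fixed $\eta$, Lemma
\ref{weyl} and \eqref{Bj} show that $E\to0$ uniformly on $I$ as
$\xi\to\pm\infty$.

Move the lines in \eqref{E} to $\im\lambda=\pm2\pi l$ and let $l\to\infty$. By
\eqref{key} the line integrals vanish in the limit. So \eqref{E} is bounded by
\begin{equation}\label{sum}
2\sum_\pm\sum_{k\in\mathbb Z}\big|E(x,\pm R+i\pi(2k+1))\big| .
\end{equation}
Each term tends to zero as $R\to\infty$, uniformly on $I$.

\emph{Step 4: proof of (b) and (c).} The majorants in \eqref{key} decrease in
$\eta$, so their sums over $k$ are bounded by integrals. Since
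\[
\int_0^\infty\eta^{-1/s'}\zeta_\eta(x)\,d\eta
=\Gamma(1/s)\int\frac{\nu(t)\,dt}{|x-t|^{1/s}}\in L^1(I),
\]
dominated convergence gives the equiconvergence in (b). The last claim of (b)
is then the Carleson--Hunt theorem, which states that $S^0_RF\to F$ almost
everywhere for $F\in L^s(\R)$ \cite{Gra}.

Now let $\nu\in L^{s'}$. Hilbert's inequality gives
\[
\int_0^\infty\zeta_\eta(x)\,(e_\eta*|F|)(x)\,d\eta
=\iint\frac{\nu(t)\,|F(y)|}{|x-t|+|x-y|}\,dt\,dy\le C\|F\|_s .
\]
Also $\zeta_\eta(x)\le C\eta^{-1/s}$ and
$\int\zeta_\eta|F|\le C\eta^{-1}\|F\|_s$. Hence \eqref{sum} is at most
$C\|F\|_s$, uniformly in $x$ and $R$. For bounded $F$ we have
$|E|\le C\eta^{-1-1/s}\|F\|_\infty$, so \eqref{sum} tends to zero uniformly.
Bounded functions are dense in $L^s(I)$, and (c) follows.

\emph{Step 5: proof of (a).} By Fubini's theorem,
\[
[\![G,S_RF]\!]=\int_{[-R,R]}\big\langle d\mu,[\wt F,\wt G]\big\rangle .
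\]
For bounded $F$ and $G$, part (b) gives \eqref{pars}. By \eqref{bes} the
integral converges absolutely and the identity extends to $L^2$. The form
$[\![\,\cdot\,,\cdot\,]\!]$ identifies $L^2(I,\p)$ with its dual. So
\eqref{pars} and \eqref{bes} give
\[
\|F\|_2^2\le C\int|\wt F|^2d|\mu|,\qquad
\|F-S_RF\|^2_{L^2(I)}\le C\int_{|\lambda|>R}|\wt F|^2d|\mu|\to0 .\qedhere
\]
\end{proof}

Compact support can be relaxed. All constants in the proofs of (a) and (b) are
at most $e^{c\kappa}$, with $c=c(s,n,r)$. Let $F_l$ be the restriction of $F$
to $[l,l+1]$, and let $\kappa_l$ be the value of $\kappa$ for $a=|l|+1$.
Summing over $l$ extends \eqref{pars} and the convergence statements in (a) and
(b) to functions with $\sum_le^{c\kappa_l}\|F_l\|_s<\infty$, where $s=2$ in
(a). For bounded $Q$ this is a condition of exponential decay.

\section{The analytic squared solutions and the end points}

The relation of \cite{AG} uses the jump of $\A$ alone. Define the distribution
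\[
T(x,y)=\frac1\pi\,\Delta\big(\P\A(x,y,\cdot)\P\big).
\]
By Fatou's theorem $W(\lambda\pm i0)$ exists for almost every $\lambda$. So
does the pointwise jump
\[
D(x,y,\lambda)=\frac1\pi\sum_\alpha\big(
\Phi^+_\alpha(x,\lambda)\otimes\Psi^+_\alpha(y,\lambda)-
\Phi^-_\alpha(x,\lambda)\otimes\Psi^-_\alpha(y,\lambda)\big),
\]
which is the integrand in \cite{AG}. We show that $T$ always gives a
completeness relation, and we find exactly when it can be replaced by $D$. For
a compact interval $J'$ put
\[
\tau_{J'}(t)=t^2\,\big|\{\lambda\in J':|W(\lambda+i0)|>t\}\big| .
\]

\begin{theorem}\label{second}
Let $Q$ satisfy \eqref{hyp}, and let $J\subset\R$ be an open interval.

{\rm(a)} $T(x,y)$ has order at most one. Let $\varphi_R$ be smooth, equal to
$1$ on $[-R,R]$ and to $0$ outside $[-R-1,R+1]$, with $\varphi_R'$ bounded
uniformly in $R$. Then parts {\rm(b)} and {\rm(c)} of Theorem \ref{main} hold
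with $S_RF(x)$ replaced by $\s\int(T(x,y),\varphi_R)F(y)\,dy$.

{\rm(b)} $T(x,y)$ is a measure on $J$ for all $x,y$ if and only if
$D(x,y,\cdot)\in L^1_\loc(J)$ for all $x,y$ and $\tau_{J'}$ is bounded for
every $J'\subset J$. In that case $\rho$ is absolutely continuous on $J$.

{\rm(c)} $T(x,y)=D(x,y,\lambda)\,d\lambda$ on $J$ for all $x,y$ if and only if
$D(x,y,\cdot)\in L^1_\loc(J)$ for all $x,y$ and $\tau_{J'}(t)\to0$ as
$t\to\infty$ for every $J'\subset J$. This is the case when $\rho$ has a
density in $L^2_\loc(J)$.
\end{theorem}

Thus the order is exactly one on every interval that carries singular spectrum.
Parts (b) and (c) are modelled on Aleksandrov's characterization of Cauchy
integrals \cite{Ale}; we give a direct proof.

\begin{proof}
Put $H(x,y,\lambda)X=\P\big(U(x)WU(y)^{-1}XU(y)WU(x)^{-1}\big)$ for $X\in\p$.
Since $4p_-Xp_+=X+[W,X]-WXW$,
\begin{equation}\label{TH}
T(x,y)X=\P\,U(x)\big[\mu,U(y)^{-1}XU(y)\big]U(x)^{-1}
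-\frac1{4\pi}\Delta H(x,y)X .
\end{equation}

\emph{Proof of (a).} Near $[k-1,k+1]$ write
\[
W(\lambda)=-2i\int_{|t-k|\le2}\frac{d\mu(t)}{t-\lambda}+W_k(\lambda).
\]
By \eqref{West}--\eqref{tb}, $W_k$ is holomorphic near $[k-1,k+1]$ and bounded
there uniformly in $k$. Let $\varphi$ be supported in this interval, and let
$\varphi[t,u]$ be its divided difference, with $\varphi[t,t]=\varphi'(t)$. The
jump of $(t-\lambda)^{-1}(u-\lambda)^{-1}$, applied to $\varphi$, is
$-2\pi i\,\varphi[t,u]$. Therefore
\[
(\Delta(WXW),\varphi)=8\pi i\iint\varphi[t,u]\,d\mu(t)\,X\,d\mu(u)
+4\pi\int\varphi\,(d\mu\,XW_k+W_kX\,d\mu),
\]
where $t,u\in[k-2,k+2]$. A partition of unity and \eqref{tb} give
\begin{equation}\label{ord}
|(\Delta(WXW),\varphi)|\le C|X|\sum_k\|\varphi\|_{C^1[k,k+1]}
\end{equation}
for all Schwartz functions $\varphi$. So $T$ has order at most one.

For $x\in I$ and real $\lambda$, the matrices $U^{\pm1}$ and their
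$\lambda$-derivatives are bounded. The function $\varphi_R-\gamma_R$ and its
derivative are $O(e^{-||\lambda|-R|})$. By \eqref{ord} and Lemma \ref{bessel}
we may replace $\varphi_R$ by $\gamma_R$, with an error that tends to zero
uniformly on $I$. The result is $\frac1\pi\s\oint\gamma_R\,\A F\,d\lambda$. By
\eqref{green}, Steps 2--4 above apply with $\vartheta=\theta(x-y)$.

\emph{Necessity in (b) and (c).} Suppose that $T(x,y)$ is a measure on $J$ for
all $x,y$. By \eqref{TH}, so is $\Delta H(x,y)$. Near $J'$, then, $H(x,y,\cdot)$
is the Cauchy integral of a finite measure plus a holomorphic function. By the
Plemelj--Privalov theorem, $D$ is the density of the absolutely continuous part
of $T$, so $D\in L^1_\loc(J)$. Kolmogorov's weak type inequality \cite{Koo}
gives
\[
\big|\{\xi\in J':|H(0,0,\xi+i\eta)|>t\}\big|\le C/t,
\]
uniformly for small $\eta\ge0$. Lemma \ref{alg} in the Appendix says that
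$|W|^2\le C(1+|H(0,0)|)$. So $\tau_{J'}$ is bounded, and $W(\cdot+i\eta)$ is
bounded in $L^{3/2}(J')$. Hence $\rho$ is absolutely continuous on $J$.

If moreover $T=D\,d\lambda$, then $\Delta H(0,0)$ is absolutely continuous. For
an integrable density, Kolmogorov's bound at $\eta=0$ improves to $o(1/t)$, as
one sees by approximating the density by smooth functions. Hence
$\tau_{J'}(t)\to0$.

\emph{Sufficiency in (b) and (c).} For $t>0$ and $\pm\im\lambda>0$ put
$h_t=h(1\pm h/t)^{-1}$. Since $\pm\re h\ge0$, we have
$|(1\pm h/t)^{-1}|\le1$, and so
\[
|h_t|\le\min(|h|,2t),\qquad|h_t-h|\le|h|^2/t .
\]
Let $H_t$ be $H$ with $W$ replaced by $h_t\s$. It is bounded near $\R$, so
$\Delta H_t$ is a function, equal to the pointwise jump. As $t\to\infty$,
$H_t\to H$ locally uniformly off $\R$, with the uniform bound $C\eta^{-2}$.
Hence $\Delta H_t\to\Delta H$ as distributions.

Let $D_H$ be the pointwise jump of $H$. It lies in $L^1_\loc(J)$, because $D$
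and the density of $\mu$ do. Where $|W|\le t$ we have
$|\Delta H_t-D_H|\le C|W|^3/t$. Elsewhere this difference is at most
$Ct^2+|D_H|$. Integrating,
\[
\|\Delta H_t-D_H\|_{L^1(J')}\le\frac Ct\int_0^t\tau_{J'}(u)\,du
+C\tau_{J'}(t)+\int_{J'\cap\{|W|>t\}}|D_H|\,d\lambda .
\]
If $\tau_{J'}$ is bounded, then $\Delta H_t$ is bounded in $L^1(J')$. So
$\Delta H$ and $T$ are measures, and $\rho$ is absolutely continuous by the
first part. If $\tau_{J'}\to0$, then $\Delta H=D_H\,d\lambda$, and \eqref{TH}
gives $T=D\,d\lambda$.

Finally, let $\rho$ have a density in $L^2_\loc(J)$. Then
$W(\cdot\pm i0)\in L^2_\loc(J)$ by M.~Riesz's theorem, and both conditions in
(c) hold.
\end{proof}

In this form of the expansion the coefficients are variations of the spectral
measure. Put $\delta\mu=\Delta(\delta W)/4\pi$. For $\delta Q\in L^s$ supported
in $[0,a]$, formula \eqref{dW} and Theorem \ref{second}(a) give, almost
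everywhere,
\begin{equation}
\delta Q(x)=-i\lim_{R\to\infty}
\big[\s,\big(U(x)\,\delta\mu\,U(x)^{-1},\varphi_R\big)\big].
\end{equation}

As an illustration we return to the setting of \cite{AG}. Let $n=r$,
$Q_\pm^2=-m^2$ with $m>0$, and $Q-Q_\pm=O(e^{-\varepsilon|x|})$ as
$x\to\pm\infty$. Put $j=\sqrt{\lambda^2-m^2}$ with $\im j>0$. The spaces
$V_\pm$ are spanned by Jost solutions. Their Volterra equations show that they
are holomorphic in $j$ near every real $j$, including $j=0$. For real
$|\lambda|>m$ the form $\s$ has opposite signs on $V_+$ and $V_-$, so $W$ is
continuous up to this set from either side. In the gap $W$ is meromorphic, and
near $\pm m$ it is meromorphic in $j$. So it has finitely many poles
$\lambda_k\in(-m,m)$.

At $\lambda=\pm m$ every nonzero solution is asymptotic to a nonzero linear
function of $x$. Thus $\pm m$ are not eigenvalues, and \eqref{herg} gives
$W=N_\pm/j+O(1)$. Here $N_\pm\ne0$ exactly when the limits of $V_+$ and $V_-$
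intersect, that is, when there is a bounded solution at $\pm m$. Let
$\mathcal N_\pm(x,y)$ be $H(x,y,\pm m)$ with $N_\pm$ in place of $W$. Then
$H=\mathcal N_\pm/(\lambda^2-m^2)+O(|j|^{-1})$, and Theorem \ref{second} gives
\begin{equation}\label{cbc}
\delta(x-y)\Pi_{\s}=\int_{|\lambda|>m}D\,d\lambda
-2i\sum_k\res_{\lambda=\lambda_k}\P\A\P
+\frac i{4m}(\mathcal N_+-\mathcal N_-).
\end{equation}
The eigenvalues may have any multiplicity. For the scalar end point terms see
\cite{OPY}.

The last term of \eqref{cbc} is the one assumed in \cite{AG} to vanish. By
Lemma \ref{alg}, $\mathcal N_\pm\not\equiv0$ whenever $N_\pm\neq0$. Take
${\bf q}={\bf q}_-$ for $x<0$, ${\bf q}=0$ for $0<x<\ell$, and
${\bf q}=e^{-2im\ell}{\bf q}_-$ for $x>\ell$, with $e^{4im\ell}\ne1$. A bounded
solution at $\lambda=\pm m$ is constant outside $(0,\ell)$. Matching shows that
one exists if and only if ${\bf q}_+=e^{-2i\lambda\ell}{\bf q}_-$. So
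$N_+\ne0=N_-$, and the assumption fails.

In this setting the convergence $S_RF\to F$ in $L^2_\loc$ extends to all $F$
with $\sum_l(1+|l|)^2\|F_l\|_2<\infty$, and so to Schwartz functions. One takes
the commutator with $d\mu$ before integrating over $y$. Indeed,
$|U^{\pm1}(y)|\le C(1+|y|)$ for real $|\lambda|\ge m$. At $\lambda_k$, with
$\mu_k=\mu(\{\lambda_k\})$, the matrices $U\mu_k$ and $\mu_kU^{-1}$ are
$O(e^{-|jy|})$, while $U^{\pm1}=O(e^{|jy|})$. Lemma \ref{bessel} with base
point $l$ therefore gives $\|S_RF_l\|_{L^2(I)}\le C(1+|l|)^2\|F_l\|_2$, and we
can sum over $l$.

\section{Recursion operators and evolution}

The recursion operators are \cite{AG}
\[
\Lambda_\pm\Xi=\frac12\s\Big(i\Xi_x+
i\Big[Q,\int_{\pm\infty}^x[Q,\Xi]\,dy\Big]\Big).
\]
Let $Q\in L^2_\loc$, and let $\Xi\in H^1(\R,\p)$ have compact support and
satisfy $\int[Q,\Xi]\,dy=0$. Then $\Lambda_+\Xi=\Lambda_-\Xi=:\Lambda\Xi$, and
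$\Omega=\Xi+i\int_{-\infty}^x[Q,\Xi]\,dy$ has compact support. Direct
calculation gives
\[
i(U^{-1}\Omega U)_x=U^{-1}\big(i\Omega_x+[Q-\lambda\s,\Omega]\big)U
=2U^{-1}\s(\Lambda\Xi-\lambda\Xi)\,U .
\]
Integrating, we get $\wt{\s\Lambda\Xi}=\lambda\,\wt{\s\Xi}$. Theorem
\ref{main}(a) now gives the spectral decomposition
\begin{equation}
\Lambda\Xi=\P\int_\R\lambda\,U\big[d\mu(\lambda),\wt{\s\Xi}(\lambda)\big]U^{-1},
\end{equation}
convergent in $L^2_\loc$.

Now let $Q(x,t)$ be a classical solution of \eqref{MNLS}, with $Q$ and $Q_x$
bounded on $\R\times[0,t_0]$. Let $U(x,t,\lambda)$ solve both equations of the
Lax pair, with $U(0,0,\lambda)=1$. The coefficients of the second equation are
polynomials in $\lambda$, $Q$ and $Q_x$. So $U(x,t)U(x,0)^{-1}$ and its inverse
are bounded in $x$, and the flow preserves $V_\pm$; compare \cite{Sak}. Hence
\begin{equation}
d\mu_t(\lambda)=U(0,t,\lambda)\,d\mu_0(\lambda)\,U(0,t,\lambda)^{-1}.
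\end{equation}
Substituting this in Theorem \ref{main}, we see that the squared solutions
formed from $U(x,t,\lambda)$ satisfy \eqref{pars} and \eqref{CR} at every time
with the same measure $\mu_0$.

\section{Conclusion}

The completeness of the squared solutions of the self-adjoint operator
\eqref{L} does not depend on boundary conditions. For every locally integrable
potential it is expressed through the spectral measure by \eqref{CR}, and the
expansion converges almost everywhere, like the Fourier integral. The
derivative and end point terms of earlier relations all come from the quadratic
term $H$ in \eqref{TH}. Theorem \ref{second} says exactly when they are absent.

Our proofs do not cover the exceptional spaces {\bf E.III} and {\bf E.VII}, or
non-self-adjoint $L$. They also require decay of the expanded function $F$; the
best decay condition for a given $Q$ is not determined here.

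\subsection*{Appendix}

\begin{lemma}\label{alg}
Let $W\in\g$ satisfy $W^2=1$ and $\re(W\s)\ge0$. Let $H$ be the map
$X\mapsto\P(WXW)$ on $\p$. Then $|W|^2\le C(1+|H|)$, where $C$ depends only on
$\g$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $W_k$ with $|W_k|^2>k(1+|H_k|)$ such that
$W_k/|W_k|$ converges to some
$N=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\g$. We have
$|N|=1$, $N^2=0$, $\re(N\s)\ge0$, and $\P(NXN)=0$ for all $X\in\p$.

Taking $X=\pi_+N$ gives $cbc=0$. From $N^2=0$ we get $a^2=-bc$ and $d^2=-cb$.
So $a^4=0$ and $d^4=0$. The matrices $a$ and $-d$ have nonnegative Hermitian
part and zero trace, so they are skew-Hermitian. Being nilpotent, they vanish.
Now $\re(N\s)\ge0$ forces $c=b^\dagger$. Then $bb^\dagger=-a^2=0$, so $N=0$, a
contradiction.
\end{proof}

\end{document}
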